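\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\op}{\operatorname}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\li}{\mathrm L}
\newcommand{\tl}{\widetilde{\mathrm L}}
\newcommand{\D}{\mathrm D}
\newcommand{\s}{\mathrm S}
\newcommand{\pp}{\mathrm p}
\newcommand{\sd}{\op{sd}}
\newcommand{\cl}{\op{cl}}
\newcommand{\hgt}{\op{ht}}

\title{A branching rule for discrete series in terms of Littelmann paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a cancellation-free rule for restricting discrete series representations to a maximal compact subgroup $K$, up to tensoring with one fixed minuscule module of its Lie algebra. The rule counts self-dual Littelmann paths. It covers every discrete series of the quasi-split groups of types $A$, $D$, $E$ and $G_2$, and it extends to all $\mathfrak{su}(p,q)$ and $\mathfrak{so}(2p,2q)$. The same argument shows, in every Lie type, that the value of a Kostka--Foulkes polynomial at $-1$ is, up to an explicit sign, the number of self-dual paths with a given endpoint.
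\end{abstract}

\section*{Introduction}

Characters express the multiplicities in a restricted representation as alternating sums. A branching rule in the combinatorial sense replaces such a sum by the cardinality of a set. Littelmann's paths do this for Levi subalgebras and for tensor products \cite{Li1,Li2}. Schumann and Torres \cite{ST}, proving a conjecture of Naito and Sagaki \cite{NS}, showed that they also do it for $\mathfrak{sp}(2n,\mathbb C)\subset\mathfrak{sl}(2n,\mathbb C)$, and asked how far path rules reach beyond Levi subalgebras. For later work on finite-dimensional modules see \cite{NSW,Fei}.

Here we consider the restriction of a discrete series representation of a real group to a maximal compact subgroup. Its multiplicities are given by Blattner's formula \cite{HS}, an alternating sum over the compact Weyl group. Descriptions without signs are classical for special Weyl chambers, such as the holomorphic \cite{Sch} and the quaternionic ones \cite{GW}. We treat all chambers at once.

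Let $\g$ be a complex simple Lie algebra with weight lattice $P$, root lattice $Q$ and Weyl group $W$, and let $\rho$ be the half sum of the positive roots. Let $\lambda,\mu$ be dominant weights. There are two natural ways to turn a path of shape $\lambda$ ending at $\mu$ into one ending at $w_0\mu$. One can apply root operators along a reduced word for $w_0$, or one can run through the path backwards and apply $-w_0$. We call the path \textit{self-dual} if the results agree, and write $\sd(\lambda,\mu)$ for the set of self-dual paths. The minima met while applying the root operators give each path a \textit{class} in $Q/2Q$. The self-dual paths of class $c$ form the set $\sd(\lambda,\mu,c)$ (Definition \ref{sddef}).

Suppose that $\g$ has type $A$, $D$, $E$ or $G_2$. The Cartan subalgebra and the roots of even height span a symmetric subalgebra $\fk$. It is the complexified maximal compact subalgebra of the quasi-split real form that has discrete series. Denote the irreducible $\fk$-modules by $\tl(\nu)$, and put
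\[
\varpi=\tfrac12\rho-\rho_\fk,\qquad \s=\tl(\varpi).
\]
The module $\s$ is minuscule. With $a=\lceil n/2\rceil$ and $b=\lfloor n/2\rfloor$ it is as follows.
\[
\begin{array}{c|cccccc}
\g&A_{n-1}&D_n&E_6&E_7&E_8&G_2\\ \hline
\fk&\mathfrak s(\mathfrak{gl}_a\oplus\mathfrak{gl}_b)&\mathfrak{so}_{2a}\oplus\mathfrak{so}_{2b}&\mathfrak{sl}_6\oplus\mathfrak{sl}_2&\mathfrak{sl}_8&\mathfrak{so}_{16}&\mathfrak{sl}_2\oplus\mathfrak{sl}_2\\
\dim\s&1&2^{b-1}&2&8&16&2
\end{array}
\]
The discrete series $\D(\chi)$ of the real form of the simply connected group are indexed by the regular weights $\chi\in P$ that are dominant for $\fk$. Write $\chi=u\chi^+$ with $u\in W$ and $\chi^+$ dominant.

\begin{thm}\label{main}
Let $\nu$ be a dominant integral weight of $\fk$ with $\nu+\varpi\in\chi+\rho+Q$. Then $2(\nu+\rho_\fk)$ is $W$-conjugate to $\lambda+\rho$ for a unique dominant $\lambda\in P$, and
\[
\dim\op{Hom}_\fk\big(\tl(\nu)\otimes\s,\ \D(\chi)\big)=\big|\sd(\lambda,\ 2\chi^+,\ \rho-u^{-1}\rho)\big|.
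\]
\end{thm}

If the congruence on $\nu$ fails, the left side is zero. For split $E_8$, for example, the endpoint records the infinitesimal character, and the class distinguishes the $135$ discrete series that share it. Corollary \ref{levi} carries the rule over to further real forms. We know of no earlier formula without signs that covers all chambers in types $D$ and $E$.

Theorem \ref{main} falls short of a positive form of Blattner's formula in full generality, in two respects. Unless $\tl(\nu)\otimes\s$ is irreducible, it counts the sum of the multiplicities of at most $\dim\s$ neighbouring $K$-types, and we cannot separate them. Also, some real forms are not reached, among them those of types $B$, $C$ and $F_4$.

Our second result has no restriction on the type. Let $m_\lambda^\mu(t)$ be the Kostka--Foulkes polynomial, that is, Lusztig's $t$-analogue of weight multiplicity \cite{Lu1}.

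\begin{thm}\label{kostka}
For every complex simple Lie algebra and all dominant weights $\lambda,\mu$ with $\lambda-\mu\in Q$,
\[
m_\lambda^\mu(-1)=(-1)^{\hgt(\lambda-\mu)}\,|\sd(\lambda,\mu)|.
\]
\end{thm}

Positive formulas for the whole polynomial are known in type $A$ \cite{LS} and in certain other classical cases \cite{PT,CKL}, but not in general. For $\mu=0$, Theorem \ref{kostka} belongs to the ``$q=-1$ phenomenon'' of Berenstein--Zelevinsky \cite{BZ} and Stembridge \cite{St}. In type $A$, values at roots of unity were studied in \cite{LLT}. The polynomials $m_\lambda^\mu(-t)$ have a geometric interpretation due to Lusztig and Yun \cite{LY}.

Both theorems come from computing one trace twice, as in \cite{St}. We construct an involution on a weight space of a module over the quantum group. At $q=0$ it is a signed permutation of paths, whose fixed points are the self-dual ones. At $q=1$ we identify it with the transposition of differential operators on the flag variety, which acts by $(-1)^k$ in order $k$. The involution is a special value of the dynamical Weyl group of Tarasov, Varchenko and Etingof \cite{TV,EV}. Its factors $\sigma_i^+$ were also studied by Berenstein, Greenstein and Li \cite{BGL}. The doubling of $\chi$ in Theorem \ref{main} is suggested by base change for real groups.

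In Section \ref{sdsec} we state the trace formula, Theorem \ref{master}, and in Section \ref{dssec} we deduce Theorem \ref{main} from it. Sections \ref{dynsec} to \ref{invsec} contain its proof. The last section lists some open problems.

\section{Paths and crystals}\label{pathsec}

Let $\g$ be semisimple, with positive roots $\Phi^+$ and simple roots $\alpha_i$. Define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$. A reduced word $(i_1,\dots,i_N)$ for $w_0$ orders the positive roots as
\[
\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j},\qquad 1\le j\le N .
\]
We write $\pp$ for Kostant's partition function of $\Phi^+$, extended by zero outside $Q$, and $[e^\mu]$ for the coefficient of $e^\mu$. Quotients are expanded in powers of the $e^{-\beta}$ with $\beta>0$. With $\li(\lambda)$ the irreducible module of highest weight $\lambda$,
\begin{equation}\label{kf}
m_\lambda^\mu(t)=[e^\mu]\ \op{ch}\li(\lambda)\prod_{\beta>0}\frac{1-e^{-\beta}}{1-te^{-\beta}} .
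\end{equation}

Let $\mathcal P(\lambda)$ be the set of paths generated by the root operators $e_i,f_i$ from the straight line $t\mapsto t\lambda$. For $\eta\in\mathcal P(\lambda)$ put $\varepsilon_i(\eta)=-\min_t\langle\eta(t),\alpha_i^\vee\rangle$. This is the number of times $e_i$ can be applied to $\eta$. Define
\[
\eta^\dagger(t)=w_0\big(\eta(1)-\eta(1-t)\big).
\]
Reversing a path interchanges $e_i$ and $f_i$ \cite[Section 2]{Li2}, so $(f_i\eta)^\dagger=e_{i^*}\eta^\dagger$. The highest path is sent to the lowest one. Hence $\dagger$ is an involution of $\mathcal P(\lambda)$.

Let $V_q$ be the irreducible $U_q(\g)$-module of highest weight $\lambda$ over $\mathbb Q(q)$. The generators are $E_i,F_i,K_i$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Every vector is a sum of \textit{string vectors} $F_i^{(k)}v$, where $E_iv=0$, $n=\langle\op{wt}v,\alpha_i^\vee\rangle$ and $0\le k\le n$. Kashiwara's operators raise or lower $k$ by one. The crystal lattice of $V_q$ at $q=0$ is compatible with this decomposition, and its crystal is $\mathcal P(\lambda)$ \cite{Ka1,Ka2}.

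There is a linear involution $\xi$ of $V_q$ that satisfies $\xi F_i=E_{i^*}\xi$ and $\xi E_i=F_{i^*}\xi$, and exchanges the highest and lowest vectors of the canonical basis \cite[21.1.2]{Lu2}. On string vectors,
\begin{equation}\label{xistring}
\xi\big(F_i^{(k)}v\big)=F_{i^*}^{(n-k)}v' ,
\end{equation}
where $E_{i^*}v'=0$ and $v'$ is independent of $k$. Thus $\xi$ preserves the crystal lattice and induces $\dagger$ on $\mathcal P(\lambda)$.

\section{The set $\sd(\lambda,\mu)$}\label{sdsec}

Fix a reduced word for $w_0$ and a dominant weight $\mu\in\lambda+Q$.

\begin{defn}\label{sddef}
For $\eta\in\mathcal P(\lambda)$ with $\eta(1)=\mu$, put
\[
\eta_0=\eta,\qquad \eta_j=f_{i_j}^{\langle\mu,\beta_j^\vee\rangle}\eta_{j-1}\quad(1\le j\le N).
\]
The path $\eta_j$ ends at $s_{i_j}\cdots s_{i_1}\mu$. We call $\eta$ \textit{self-dual} if $\eta_N=\eta^\dagger$. Its \textit{class} is
\[
\cl(\eta)=\sum_{j=1}^N\varepsilon_{i_j}(\eta_{j-1})\,\beta_j\ \in\ Q/2Q .
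\]
The self-dual paths ending at $\mu$ form the set $\sd(\lambda,\mu)$, and those of class $c$ form $\sd(\lambda,\mu,c)$.
\end{defn}

Proposition \ref{indep} will show that nothing here depends on the reduced word. In type $A$, a semistandard tableau of dominant weight is self-dual when the Lascoux--Sch\"utzenberger action of $w_0$ takes it to its evacuation.

\begin{ex}
Let $\g$ be simple and simply laced, let $\lambda$ be the highest root, and let $\mu=0$. For each $i$ there is one path ending at $0$, which goes to $-\alpha_i/2$ and back. It is self-dual exactly when $i=i^*$. In type $E_6$ this gives two paths. The exponents are $1,4,5,7,8,11$, and indeed $m_\lambda^0(-1)=-2$.
\end{ex}

\begin{thm}\label{master}
For every homomorphism $\zeta:Q\to\{\pm1\}$,
\begin{equation}\label{mastereq}
\sum_{\eta\in\sd(\lambda,\mu)}\zeta(\cl(\eta))=(-1)^{\hgt(\lambda-\mu)}\,[e^\mu]\ \op{ch}\li(\lambda)\prod_{\substack{\beta>0\\ \zeta(\beta)=1}}\frac{1-e^{-\beta}}{1+e^{-\beta}} .
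\end{equation}
\end{thm}

By \eqref{kf}, the case $\zeta=1$ is Theorem \ref{kostka}. Letting $\zeta$ vary separates the classes.

\begin{cor}\label{classes}
For $c\in Q/2Q$,
\[
|\sd(\lambda,\mu,c)|=(-1)^{\hgt(\lambda-\mu)}\sum_{x,y}\det(xy)\ \pp\Big(\tfrac12\big(x(\lambda+\rho)+y\rho-\mu\big)-\rho\Big).
\]
Here $x$ runs over $W$, and $y$ over the elements of $W$ with $\rho-y\rho\equiv c \pmod{2Q}$.
\end{cor}

\begin{proof}
The product in \eqref{mastereq} equals
\[
\prod_{\beta>0}\frac{(1-e^{-\beta})(1-\zeta(\beta)e^{-\beta})}{1-e^{-2\beta}} .
\]
Weyl's character and denominator formulas give
\begin{align*}
\op{ch}\li(\lambda)\prod_{\beta>0}(1-e^{-\beta})&=\sum_{x\in W}\det(x)\,e^{x(\lambda+\rho)-\rho},\\
\prod_{\beta>0}(1-\zeta(\beta)e^{-\beta})&=\sum_{y\in W}\det(y)\,\zeta(\rho-y\rho)\,e^{y\rho-\rho}.
\end{align*}
Take the coefficient of $e^\mu$, multiply by $\zeta(c)$, and average over $\zeta$.
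\end{proof}

\section{Discrete series}\label{dssec}

We use the notation of Theorem \ref{main}. Let $W_\fk$ be the Weyl group of $\fk$. Let $\Psi=u\Phi^+$ be the positive system defined by $\chi$, with half sum $\rho_\Psi=u\rho$. Write $\pp_\Psi$, $\pp_\fk$ and $\pp_{\rm n}$ for the partition functions of $\Psi$, of its compact roots and of its noncompact roots. Put $\rho_{\rm n}=\rho_\Psi-\rho_\fk$.

\begin{thm}[Blattner's formula, \cite{HS}]
The multiplicity of $\tl(\tau)$ in $\D(\chi)$ is
\[
\sum_{w\in W_\fk}\det(w)\,\pp_{\rm n}\big(w(\tau+\rho_\fk)-\chi-\rho_{\rm n}\big).
\]
\end{thm}

\begin{lem}\label{double}
The dimension of $\op{Hom}_\fk(\tl(\nu)\otimes\tl(\varpi),\D(\chi))$ is
\begin{equation}\label{doubleeq}
\sum_{w,w'\in W_\fk}\det(ww')\ \pp_\Psi\big(w(\nu+\rho_\fk)+w'(\varpi+\rho_\fk)-\chi-\rho_\Psi\big).
\end{equation}
\end{lem}

\begin{proof}
Blattner's expression is alternating in $\tau+\rho_\fk$. By the Brauer--Klimyk formula the dimension is therefore
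\[
\sum_{w\in W_\fk}\det(w)\sum_\omega\dim\tl(\varpi)_\omega\cdot\pp_{\rm n}\big(w(\nu+\rho_\fk)+\omega-\chi-\rho_{\rm n}\big).
\]
Substitute Kostant's formula $\dim\tl(\varpi)_\omega=\sum_{w'}\det(w')\,\pp_\fk(w'(\varpi+\rho_\fk)-\rho_\fk-\omega)$. The convolution of $\pp_\fk$ and $\pp_{\rm n}$ is $\pp_\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{master}]
In types $A$, $D$, $E$ and $G_2$, the integers $\hgt\beta$ and $\langle\rho,\beta^\vee\rangle$ have the same parity. So for $\gamma\in\frac12\rho+P$, the number $\langle\gamma,\beta^\vee\rangle$ is an integer exactly when $\beta$ is a root of $\fk$. The stabilizer of $\gamma+Q$ in $W$ is generated by the reflections it contains \cite[Theorem 3.4]{Hu}. Hence
\begin{equation}\label{stab}
w\gamma-\gamma\in Q\iff w\in W_\fk\qquad(\gamma\in\tfrac12\rho+P).
\end{equation}

Put $\gamma=\nu+\rho_\fk$. Since $2\rho_\fk\in Q$, the hypothesis on $\nu$ says that
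\begin{equation}\label{central}
\gamma+\tfrac12\rho-\chi-\rho\in Q .
\end{equation}
In particular $\gamma\in\frac12\rho+P$. The weight $2\gamma$ pairs positively with the positive compact coroots, and it pairs to an odd integer with the noncompact ones. So it is regular, and $\lambda+\rho=v(2\gamma)$ for a unique $v\in W$ and a unique dominant $\lambda$. By \eqref{central}, $\lambda-2\chi^+\in Q$.

Apply Corollary \ref{classes} with $\mu=2\chi^+$ and $c=\rho-u^{-1}\rho$. By \eqref{stab} for $\frac12\rho$, the condition on $y$ means that $y=u^{-1}w'$ with $w'\in W_\fk$. Write $x=u^{-1}wv^{-1}$ with $w\in W$. The corresponding term is
\[
\det(v)\det(ww')\ \pp_\Psi\big(w\gamma+\tfrac12w'\rho-\chi-u\rho\big).
\]
By \eqref{central}, the argument of $\pp_\Psi$ is congruent to $w\gamma-\gamma$ modulo $Q$. So by \eqref{stab} the term vanishes unless $w\in W_\fk$. As $\frac12\rho=\varpi+\rho_\fk$, we conclude that $|\sd(\lambda,\mu,c)|$ agrees with \eqref{doubleeq} up to an overall sign. Both numbers are nonnegative, so they are equal.
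\end{proof}

\begin{ex}
For $\mathfrak{su}(1,1)$ we have $P=\mathbb Z$, $\alpha=2$ and $\varpi=\frac12$. There is one path of shape $\lambda$ ending at $\lambda-2k$. It is self-dual, of class $k\alpha$. If $\chi=m>0$, the rule requires $2\nu=\pm(2m+1+2k)$ with $k\geq 0$ even, and the congruence on $\nu$ selects the plus sign. So the $K$-types $\nu+\frac12$ are $m+1,m+3,\dots$. For $\chi=-m$ it requires $k$ odd, and we obtain $-m-1,-m-3,\dots$.

For $\mathfrak{su}(2,1)$ we have $\varpi=0$. Take $\chi=\rho$ and $\nu=2\rho$. Then $\lambda=4\rho$, and three paths end at $2\rho$. Since $m_{4\rho}^{2\rho}(t)=t^2+t^3+t^4$, just one of them is self-dual, in agreement with the multiplicity $1$.
\end{ex}

Other real forms appear inside the quasi-split ones. Let $h\in P$ be dominant for $\fk$. Let $\fl$ be the semisimple subalgebra generated by the roots orthogonal to $h$. It inherits a real form, whose compact roots are those of $\fk\cap\fl$. Let $\s_\fl$ be the irreducible $(\fk\cap\fl)$-module whose highest weight is the restriction of $\varpi$.

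\begin{cor}\label{levi}
Let $\D_0$ be a discrete series of this real form of $\fl$, with parameter $\chi_0$. Let $\tl(\nu_0)$ be an irreducible $(\fk\cap\fl)$-module. Then $\op{Hom}_{\fk\cap\fl}(\tl(\nu_0)\otimes\s_\fl,\D_0)$ is either zero by a congruence condition, or has dimension $|\sd(\lambda,2\chi^+,\rho-u^{-1}\rho)|$ for the data constructed in the proof.
\end{cor}

\begin{proof}
Lemma \ref{double} holds for $\fl$ with the same proof. Let $\delta$ be the argument of the partition function in its term $w=w'=1$. If $\delta$ is not in the root lattice of $\fl$, every term vanishes.

Otherwise extend $\chi_0$ to a weight $\chi\in P$, and add a large multiple of $h$. Then $\chi$ is regular and $\fk$-dominant, and $h$ is dominant for $\Psi$. Define $\nu$ by
\[
\nu+\varpi+2\rho_\fk-\chi-\rho_\Psi=\delta .
\]
For a large enough multiple, $\nu$ satisfies the hypotheses of Theorem \ref{main}.

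The weights $\nu+\rho_\fk$ and $\varpi+\rho_\fk$ are regular dominant for $\fk$, and $(\delta,h)=0$. So the argument of $\pp_\Psi$ in \eqref{doubleeq} pairs negatively with $h$ unless $w$ and $w'$ both fix $h$. In that case they lie in the Weyl group of $\fk\cap\fl$. The argument then coincides with the corresponding one for $\fl$, and only roots of $\fl$ can occur in its partitions. Thus the sums \eqref{doubleeq} for $\g$ and for $\fl$ are equal, and Theorem \ref{main} applies.
\end{proof}

In types $A$ and $D$, choose $h$ generic subject to vanishing on $p$ coordinates of the first factor of $\fk$ and $q$ coordinates of the second. This gives every $\mathfrak{su}(p,q)$, with $\s_\fl$ one-dimensional. It also gives every $\mathfrak{so}(2p,2q)$, with $\s_\fl$ a half-spin module of $\mathfrak{so}_{2q}$.

\section{The dynamical Weyl group}\label{dynsec}

The material of this section comes from \cite{TV,EV}. We include the proof because the normalization matters.

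Let $F_i^{(k)}v$ be a string vector whose weight pairs with $\alpha_i^\vee$ to $p=n-2k\ge0$. For a parameter $z$ define
\begin{equation}\label{Ai}
A_i(z)\,F_i^{(k)}v=\prod_{l=1}^k\frac{1-q_i^{p+2l}z}{z-q_i^{p+2l}}\ F_i^{(k+p)}v .
\end{equation}
For a homomorphism $z:Q\to\mathbb Q(q)^\times$ and a dominant weight $\mu$, put
\[
A(z)=A_{i_N}(z(\beta_N))\cdots A_{i_1}(z(\beta_1)):\ (V_q)_\mu\longrightarrow (V_q)_{w_0\mu}.
\]

\begin{prop}\label{indep}
The rational function $z\mapsto A(z)$ does not depend on the reduced word.
\end{prop}

\begin{proof}
We use the coproduct $\Delta E_i=E_i\otimes1+K_i\otimes E_i$, $\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$.

First consider $\mathfrak{sl}_2$. Let $m$ be the highest vector of a Verma module of large integral highest weight $a$. The singular vector whose leading term is $F^{(k)}v\otimes m$ is
\[
x=\sum_{l=0}^k(-1)^lq^{-l(p+l+1)}\frac{[p+k+l]!\,[a-l]!}{[p+k]!\,[a]!}\ F^{(k-l)}v\otimes F^{(l)}m .
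\]
We have $\Delta F^{(r)}=\sum_sq^{s(r-s)}F^{(s)}\otimes F^{(r-s)}K^{-s}$. So the coefficient of $F^{(k+p)}v\otimes F^{(a+1)}m$ in $F^{(a+p+1)}x$ is $q^p$ times
\begin{equation}\label{rankone}
\sum_{l=0}^k\frac{(-1)^l\,[p+k+l]!}{[k-l]!\,[p+l]!\,[l]!}\cdot\frac{[a+1]}{[a+1-l]}=(-1)^k\prod_{l=1}^k\frac{[a+p+1+l]}{[a+1-l]} .
\end{equation}
To check this identity, regard both sides as rational functions of $q^{2a}$. They are finite at infinity. They have the same simple poles and residues at $a+1=1,\dots,k$, and the same value at $a+1=0$. The right side of \eqref{rankone} is the scalar in \eqref{Ai} for $z=q^{2a+2+p}$.

Now let $\kappa\in P$ be far inside the dominant chamber, and let $M(\kappa)$ be the Verma module with highest vector $m_0$. Every $v_0\in(V_q)_\mu$ is the leading coefficient of a singular vector $x_0=v_0\otimes m_0+\cdots$ of $V_q\otimes M(\kappa)$. This holds because the Shapovalov form is nondegenerate on the weight spaces involved. Put
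\[
m_j=F_{i_j}^{(\langle\kappa+\rho,\beta_j^\vee\rangle)}m_{j-1},\qquad x_j=F_{i_j}^{(\langle\kappa+\rho+\mu,\beta_j^\vee\rangle)}x_{j-1}.
\]
These vectors are singular. Let $M_j$ be the Verma submodule generated by $m_j$. Since $F_{i_j}$ acts locally nilpotently on $V_q\otimes(M_{j-1}/M_j)$, induction gives $x_j\in V_q\otimes M_j$. Write $x_j=v_j\otimes m_j+\cdots$.

Only the component of $x_{j-1}$ in $\bigoplus_lV_q\otimes F_{i_j}^{(l)}m_{j-1}$ contributes to $v_j$. The rank one computation therefore gives
\[
v_j=q^{(\mu,\beta_j)}A_{i_j}(z_\kappa(\beta_j))\,v_{j-1},\qquad\text{where } z_\kappa(\beta)=q^{(2\kappa+2\rho+\mu,\beta)} .
\]
Hence $v_N=q^{(\mu,2\rho)}A(z_\kappa)v_0$. By the quantum Verma identities \cite[39.3.7]{Lu2}, the vectors $m_N$ and $x_N$ do not depend on the reduced word. So neither does $A(z_\kappa)$. The points $z_\kappa$ are Zariski dense.
\end{proof}

The same computation works for $\g$ itself, with $[n]$ replaced by $n$. Let $A^{\rm cl}(\kappa):\li(\lambda)_\mu\to\li(\lambda)_{w_0\mu}$ be the product in which the $j$-th factor has, in place of the scalar in \eqref{Ai},
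\begin{equation}\label{Acl}
\prod_{l=1}^k\frac{p/2+l+y}{p/2+l-y},\qquad y=\langle\kappa+\rho+\tfrac12\mu,\beta_j^\vee\rangle .
\end{equation}
We record the result for $\kappa\in P$ far inside the dominant chamber.

\begin{lem}\label{restrict}
If a map $M(\kappa+\mu)\to\li(\lambda)\otimes M(\kappa)$ has leading coefficient $v_0$, then it restricts to a map $M(w_0\cdot(\kappa+\mu))\to\li(\lambda)\otimes M(w_0\cdot\kappa)$ with leading coefficient $A^{\rm cl}(\kappa)v_0$.
\end{lem}

Let $n_i=\exp(-E_i)\exp(F_i)\exp(-E_i)$ in the simply connected group $G$, and let $n_0=n_{i_N}\cdots n_{i_1}$. Then
\begin{equation}\label{tits}
n_i\,F_i^{(k)}v=(-1)^kF_i^{(n-k)}v .
\end{equation}
For $\beta>0$ define an operator $J_\beta$ on the weight space of weight $\mu$ of a finite-dimensional $\g$-module. It acts by $(-1)^k$ on the vectors that lie in the isotypic component of highest weight $\langle\mu,\beta^\vee\rangle+2k$ for the copy of $\mathfrak{sl}_2$ attached to $\beta$. At $\kappa_0=-\rho-\frac12\mu$ all scalars \eqref{Acl} equal $1$. Using \eqref{tits} and moving the $n_i$ to the left, we obtain
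\begin{equation}\label{AJ}
A^{\rm cl}(\kappa_0)=n_0\,J_{\beta_N}\cdots J_{\beta_1}.
\end{equation}

\section{Differential operators on the flag variety}\label{diffsec}

\begin{prop}\label{trace}
Let $V$ be a finite-dimensional weight module over a reductive Lie algebra, and let $\mu$ be dominant. Then
\[
\op{tr}\big(J_{\beta_N}\cdots J_{\beta_1}\,\big|\,V_\mu\big)=[e^\mu]\ \op{ch}V\prod_{\beta>0}\frac{1-e^{-\beta}}{1+e^{-\beta}} .
\]
\end{prop}

We may assume that $\g$ is semisimple and $V=\li(\lambda)$. The right side is then $m_\lambda^\mu(-1)$. Let $X=G/B^-$, and let $\mathcal L_\kappa$ be the line bundle with $H^0(X,\mathcal L_\kappa)=\li(\kappa)$ for dominant $\kappa$. We need the following theorem.

\begin{thm}[\cite{He,Bry,Bro}]\label{broer}
For dominant $\mu$, the bundles $S^kT_X\otimes\mathcal L_\mu$ have no higher cohomology, and
\[
\sum_kt^k\dim\op{Hom}_G\big(\li(\lambda),H^0(X,S^kT_X\otimes\mathcal L_\mu)\big)=m_\lambda^\mu(t).
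\]
\end{thm}

Identify the big cell of $X$ with the upper unipotent group $U$, and let $o$ be its origin. For every $\kappa$ in the dual of the Cartan subalgebra, $\g$ acts on $\mathbb C[U]$ by first order operators $\pi_\kappa(x)$, which are affine in $\kappa$. The resulting module $R_\kappa$ is the dual Verma module with highest vector $1$. For $\kappa\in P$ it is the space of sections of $\mathcal L_\kappa$ over $U$.

Write $\Gamma^{\rm t}$ for the formal adjoint of a differential operator $\Gamma$ with respect to the Haar form on $U$. As the canonical bundle of $X$ is $\mathcal L_{-2\rho}$,
\begin{equation}\label{adj}
\pi_\kappa(x)^{\rm t}=-\pi_{-\kappa-2\rho}(x).
\end{equation}
Let $H(\kappa)$ be the space of linear maps $\Gamma$ from $V$ to polynomial differential operators on $U$ such that
\[
\Gamma(xv)=\pi_{\kappa+\mu}(x)\Gamma(v)-\Gamma(v)\pi_\kappa(x)\qquad(x\in\g,\ v\in V).
\]
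It is filtered by the order of the operators.

\begin{lem}\label{bundle}
The spaces $H(\kappa)$ form a vector bundle of rank $\dim V_\mu$. For every $\kappa$, the associated graded space of $H(\kappa)$ has Poincar\'e polynomial $m_\lambda^\mu(t)$. For $\kappa\in P$, all operators $\Gamma(v)$ extend to $X$.
\end{lem}

\begin{proof}
If $\Gamma$ has order $k$, its symbol is a $\g$-map from $V$ to the sections of $S^kT_X\otimes\mathcal L_\mu$ over $U$. Such a map is determined by its value at $o$, so by Frobenius reciprocity it takes values in global sections. By Theorem \ref{broer}, the Poincar\'e polynomial is coefficientwise at most $m_\lambda^\mu(t)$. In particular the order is bounded, and $\dim H(\kappa)\le m_\lambda^\mu(1)=\dim V_\mu$.

For $\kappa\in P$, the vanishing of $H^1$ lifts every global symbol to a global operator. So equality holds on a Zariski dense set of $\kappa$. Now $H(\kappa)$ is the kernel of a linear map, polynomial in $\kappa$, on a fixed finite-dimensional space, namely that of the weight-preserving maps $\Gamma$ of bounded order. By upper semicontinuity, equality holds for all $\kappa$.
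\end{proof}

For $\Gamma\in H(\kappa)$ define two linear forms on $V$ by
\[
a(\Gamma)(v)=\big(\Gamma(v)1\big)(o),\qquad b(\Gamma)(v)=\big(\Gamma(v)^{\rm t}1\big)(o).
\]
They vanish on all weight spaces except $V_\mu$. We regard them as vectors in $V_\mu$ by means of the contravariant form, which is preserved by $n_0$.

\begin{lem}\label{ab}
Wherever $A^{\rm cl}(\kappa)$ is defined, $b(\Gamma)=n_0^{-1}A^{\rm cl}(\kappa)\,a(\Gamma)$.
\end{lem}

\begin{proof}
By Lemma \ref{bundle} it suffices to treat $\kappa\in P$ far inside the dominant chamber. Let $j:U\to X$ be the inclusion. Let $\mathcal C$ be the $\mathcal D_X$-module of delta functions at the $B$-fixed point $n_0o$. The global sections of $j_*\mathcal O_U$ and $\mathcal C$ are $R_0$ and its simple quotient $M(w_0\cdot0)$. By Beilinson--Bernstein localization \cite{BB} there is a nonzero map of $\mathcal D_X$-modules $j_*\mathcal O_U\to\mathcal C$. Twisting by $\mathcal L_\kappa$ gives a nonzero map
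\[
r_\kappa:R_\kappa\to H^0(X,\mathcal C\otimes\mathcal L_\kappa)=M(w_0\cdot\kappa).
\]
Up to a scalar, $r_\kappa$ is dual to the inclusion $M(w_0\cdot\kappa)\subset M(\kappa)$.

Global differential operators commute with maps of $\mathcal D_X$-modules, so $r_{\kappa+\mu}\Gamma(v)=\Gamma(v)r_\kappa$. The dual of $\Gamma:V\otimes R_\kappa\to R_{\kappa+\mu}$ is a map $M(\kappa+\mu)\to V\otimes M(\kappa)$ with leading coefficient $a(\Gamma)$. Its restriction to $M(w_0\cdot(\kappa+\mu))$ is therefore dual to the action of $\Gamma$ on the delta functions at $n_0o$.

The coefficient of $\delta_o$ in $\Gamma(v)\delta_o$ is $(\Gamma(v)^{\rm t}1)(o)$. After translating by $n_0$, we see that the leading coefficient of the restriction is a multiple of $n_0b(\Gamma)$. Lemma \ref{restrict} now gives
\[
n_0b(\Gamma)=c\,A^{\rm cl}(\kappa)\,a(\Gamma).
\]
The scalar $c$ comes from the normalizations of the delta functions and of $r_\kappa,r_{\kappa+\mu}$. It does not depend on $V$ or $\Gamma$.

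To find $c$, take $V=\li(\mu)$ and let $\Gamma$ be multiplication by sections of $\mathcal L_\mu$. Then $a(\Gamma)=b(\Gamma)$ is a highest weight vector, on which $A^{\rm cl}(\kappa)$ and $n_0$ agree. So $c=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trace}]
We have $-\kappa_0-2\rho=\kappa_0+\mu$. By \eqref{adj}, transposition is therefore an involution of $H(\kappa_0)$. It multiplies symbols of order $k$ by $(-1)^k$. By Lemma \ref{bundle} its trace is $m_\lambda^\mu(-1)$. By Lemma \ref{ab} and \eqref{AJ},
\[
a(\Gamma^{\rm t})=b(\Gamma)=J_{\beta_N}\cdots J_{\beta_1}\,a(\Gamma).
\]
It remains to show that $a:H(\kappa_0)\to V_\mu$ is bijective. By Lemma \ref{bundle}, injectivity is enough.

Since $\langle\kappa_0+\rho,\beta^\vee\rangle\le0$ for all $\beta>0$, the module $R_{\kappa_0}$ is simple. Hence
\[
V\otimes R_{\kappa_0}=V\otimes1+\mathfrak n^-(V\otimes R_{\kappa_0}).
\]
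The form $v\otimes f\mapsto(\Gamma(v)f)(o)$ kills the second summand. If $a(\Gamma)=0$, it also kills the first. The image of $\Gamma$ is then a $U$-stable space of functions vanishing at $o$, and so $\Gamma=0$.
\end{proof}

\section{The involution}\label{invsec}

Define involutions $\sigma_i^+$ and $\sigma_i^-$ of $V_q$ by
\[
\sigma_i^\pm\,F_i^{(k)}v=(\pm1)^{\min(k,\,n-k)}\,F_i^{(n-k)}v .
\]
By \eqref{xistring} we have $\xi\sigma_i^\pm=\sigma_{i^*}^\pm\xi$. By \eqref{Ai}, $\sigma_i^\pm=A_i(\pm1)$ on the weights with $p\ge0$. For $\zeta:Q\to\{\pm1\}$, consider the endomorphism
\[
\Theta_\zeta=\xi\,A(\zeta)=\xi\,\sigma_{i_N}^{\zeta(\beta_N)}\cdots\sigma_{i_1}^{\zeta(\beta_1)}
\]
of $(V_q)_\mu$.

\begin{lem}\label{invol}
We have $\Theta_\zeta^2=1$.
\end{lem}

\begin{proof}
The inverse of $\Theta_\zeta$ is
\[
\sigma_{i_1}^{\zeta(\beta_1)}\cdots\sigma_{i_N}^{\zeta(\beta_N)}\,\xi=\xi\,\sigma_{i_1^*}^{\zeta(\beta_1)}\cdots\sigma_{i_N^*}^{\zeta(\beta_N)} .
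\]
The word $(i_N^*,\dots,i_1^*)$ is reduced for $w_0$, and it orders the positive roots as $\beta_N,\dots,\beta_1$. So the right side is $\xi A(\zeta)$, computed with this word. Now apply Proposition \ref{indep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{master}]
By Lemma \ref{invol}, the trace of $\Theta_\zeta$ is an integer. We compute it at $q=0$ and at $q=1$.

The operators $\xi$ and $\sigma_i^\pm$ preserve the crystal lattice. Modulo $q$, the operator $\sigma_i^\pm$ sends a path $\eta$ with $p=\langle\eta(1),\alpha_i^\vee\rangle\ge0$ to $(\pm1)^{\varepsilon_i(\eta)}f_i^p\eta$. In the notation of Definition \ref{sddef}, $\Theta_\zeta$ therefore induces
\begin{equation}\label{limit}
\eta\longmapsto\zeta(\cl(\eta))\,(\eta_N)^\dagger .
\end{equation}
The trace of this map is the left side of \eqref{mastereq}.

The projections onto string vectors have only quantum integers in their denominators. So $\Theta_\zeta$ also specializes at $q=1$, to the operator on $\li(\lambda)_\mu$ given by the same formulas. On the weights with $p\ge0$, \eqref{tits} gives $\sigma_i^-=n_i$ and $\sigma_i^+=n_iJ_{\alpha_i}$. Moving the $n_i$ to the left, we find
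\[
\Theta_\zeta\big|_{q=1}=\xi\,n_0\prod_{\zeta(\beta_j)=1}J_{\beta_j},
\]
where $j$ increases from right to left.

Conjugation by $n_0$ sends $E_i$ to $-F_{i^*}$ and $F_i$ to $-E_{i^*}$. So $\xi n_0$ anticommutes with every $F_i$. It fixes the highest weight vector, and hence acts on $\li(\lambda)_\mu$ by $(-1)^{\hgt(\lambda-\mu)}$.

The roots with $\zeta(\beta)=1$ form the root system of a reductive subalgebra $\g_\zeta$ of maximal rank, and $\mu$ is dominant for it. The gallery defined by our reduced word crosses every wall of $\g_\zeta$ exactly once. So the order it induces on the positive roots of $\g_\zeta$ comes from a reduced word for the longest element of its Weyl group. Proposition \ref{trace}, applied to $\li(\lambda)$ as a $\g_\zeta$-module, shows that the trace is the right side of \eqref{mastereq}.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{kostka}. By \eqref{limit}, the map $\eta\mapsto(\eta_N)^\dagger$ is an involution of the set of paths ending at $\mu$. That set has $m_\lambda^\mu(1)$ elements. So Theorem \ref{kostka} also gives positive rules for the even and odd parts of $m_\lambda^\mu(t)$.

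\begin{cor}
The coefficients of $m_\lambda^\mu(t)$ in the degrees congruent to $\hgt(\lambda-\mu)$ modulo $2$ add up to the number of orbits of this involution. The remaining coefficients add up to the number of orbits with two elements.
\end{cor}

\section{Open Problems}

\noindent 1. The number in Theorem \ref{main} is the sum of the multiplicities of the $K$-types $\nu+\omega$, where $\omega$ runs over the weights of $\s$ with $\nu+\omega$ dominant. Is there a statistic on self-dual paths that recovers $\omega$? It would remove the twist.

\medskip
\noindent 2. Find an analogue of Theorem \ref{main} in types $B$, $C$ and $F_4$. Corollary \ref{classes} holds there, but the roots $\beta$ with $\langle\rho,\beta^\vee\rangle$ even need not form the root system of a subalgebra.

\medskip
\noindent 3. Is there a charge statistic on $\mathcal P(\lambda)$ whose parity is constant on $\sd(\lambda,\mu)$ and is reversed by $\eta\mapsto(\eta_N)^\dagger$ on all other paths ending at $\mu$?

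\end{document}
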